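\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Anderson Localization by Removing\\ One Site at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exponential decay of the eigenfunction correlator in the Anderson model at large
disorder is proved by a direct induction on distance. The inductive step compares
the eigenfunctions before and after one site is removed, and averages over the
potential at that site only. This gives a short, self-contained proof of the main
theorem of Imbrie \cite{Imbrie}, with explicit constants, for every bounded
single-site density.
\end{abstract}

\section{Introduction}\label{sec:intro}

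\noindent We give a short proof of localization at large disorder, in the form stated
by Imbrie in \cite[Theorem 1.1]{Imbrie}. It rests on one inequality: a variant of the
eigenfunction correlator, averaged over the potential at one of its two sites, is at
most a small multiple of the same quantity, taken at the neighboring sites, in the
system with that site removed. Iterating the inequality proves the theorem. No estimate
of the Green function and no sequence of length scales is needed.

Let $\Lambda$ be a finite subset of $\mathbb{Z}^D$, let $|x-y|$ be the $\ell^1$
distance, and let $J_0>0$. The Anderson Hamiltonian on $\Lambda$ is the real symmetric
matrix
\begin{equation}\label{eq:H}
H^{(\Lambda)}_{xy}=\begin{cases}
v_x, & x=y;\\
-J_0, & |x-y|=1;\\
0, & \text{otherwise.}
\end{cases}
\end{equation}
We assume that the $v_x$ are independent and that each has a density bounded by
$\rho_0$. Nothing is assumed about supports or moments.

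\begin{theorem}\label{thm:main}
Almost surely, $H^{(\Lambda)}$ has simple spectrum. Write $\psi_\alpha$ for its
normalized eigenvectors. For every $s\in(0,1)$, every finite $\Lambda$, and all
$x,y\in\Lambda$,
\begin{equation}\label{eq:main}
\E\sum_\alpha\big|\psi_\alpha(x)\psi_\alpha(y)\big|\le(2D\gamma)^{|x-y|},
\qquad\text{where}\quad
\gamma=\frac{8\,(4\rho_0J_0)^s}{s(1-s)}.
\end{equation}
In particular, fix any $\kappa\in(0,1)$. If $J_0$ is below a threshold that depends
only on $\kappa$, $D$ and $\rho_0$, then
\begin{equation}\label{eq:mean}
\E\sum_\alpha\big|\psi_\alpha(x)\psi_\alpha(y)\big|\le J_0^{\kappa|x-y|}
\end{equation}
and
\begin{equation}\label{eq:prob}
P\Big(\sum_\alpha\big|\psi_\alpha(x)\psi_\alpha(y)\big|\le J_0^{\kappa|x-y|/2}\Big)
\ge 1-J_0^{\kappa|x-y|/2}.
\end{equation}
\end{theorem}

Imbrie's theorem consists of the simplicity of the spectrum together with
\eqref{eq:mean} and \eqref{eq:prob}, for some $\kappa>0$, for rectangles, and for
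identically distributed potentials. The range $\kappa<1$ obtained here cannot be
enlarged; see the remark in Subsection \ref{sec:induction}.

The correlator dominates $\sup_t|e^{itH^{(\Lambda)}}(x,y)|$, so its decay gives strong
dynamical localization. Earlier bounds of this kind in general dimension come from
multi-scale analysis or from fractional moments. Multi-scale analysis originates in
\cite{FS} and yields stretched exponential decay in \cite{GK}. Imbrie reached
exponential decay with a multi-scale sequence of local rotations. Another multi-scale
scheme that works with eigenfunctions is given in \cite{EK}.

The shortest earlier route that we know is the fractional moment method of Aizenman and
Molchanov \cite{AM}. It has two stages. The first proves that
$\E|(H-E)^{-1}(x,y)|^s$ decays at each fixed energy. This is done most simply by
deleting sites one after another, as in the work of Hundertmark \cite{Hundertmark},
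Tautenhahn \cite{Tautenhahn} and Schenker \cite{Schenker}. The second stage, due to
Aizenman \cite{Aizenman}, bounds the correlator by an integral of fractional moments over
energy; see also \cite{ASFH,Stolz,AW}. A bound that is uniform in energy can be
integrated only over a bounded interval. So one either assumes that the potential is
bounded, as in \cite{Stolz,Schenker}, and accepts constants that depend on its range, or
supplies a further argument to control the integral.

Here the site-deletion induction is applied to the eigenfunctions themselves. The
quantity that we propagate is
\begin{equation}\label{eq:Q}
Q^{(\Lambda)}(x,y)=\sum_\alpha|\psi_\alpha(x)|^{s}\,|\psi_\alpha(y)|^{2-s}.
\end{equation}
It includes all energies from the start and is at most $1$ by normalization. The two
stages are thereby replaced by one, and the range of the potential never enters. The
inductive step, Proposition \ref{prop:step}, uses Parseval's identity and two classical
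facts, each of which is proved below in a few lines.

The ingredients have well-known sources. The interpolated correlator \eqref{eq:Q}, and
its treatment by averaging over one potential, come from \cite{Aizenman}; see also
\cite{AW}. The form of the induction is that of \cite[Section 3]{Schenker}. The two
classical facts are spectral averaging \cite{SW} and the weak-$L^1$ inequality of Boole
and Loomis \cite{Boole,Loomis}. Both have long been used in localization theory
\cite{AENSS,AW}. We combine them by Marcinkiewicz's interpolation argument
\cite{Marcinkiewicz}. The model for this step is Aleksandrov's $L^p$ bound, $1<p\le2$,
for the normalized Cauchy transform \cite{Aleksandrov} (see also \cite{Poltoratski}), of
which our estimate is a finite-dimensional relative with $p=2-s$. What we have not seen
elsewhere is the observation that such a bound gives a closed recursion for
\eqref{eq:Q}.

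The construction in \cite{Imbrie} also produces convergent expansions for individual
eigenvalues and eigenfunctions, and it was designed for use in many-body problems. The
present argument does not address either of these aims.

\section{First Step}\label{sec:first}

\noindent In this section we remove the site $x$ and bound $Q^{(\Lambda)}(x,y)$ in terms
of the eigenfunctions of what remains. The exponent $s\in(0,1)$ is fixed throughout.

\subsection{Removing a Site}\label{sec:remove}

\noindent Simplicity of the spectrum follows from the usual discriminant argument, also
used in \cite{Imbrie}. The discriminant of the characteristic polynomial of
$H^{(\Lambda)}$ is a polynomial in the potentials. The off-diagonal part of
$H^{(\Lambda)}$ has norm at most $2DJ_0$, so the eigenvalues are distinct when the
potentials are more than $4DJ_0$ apart. Hence the discriminant is not the zero polynomial,
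and it vanishes with probability zero. We take eigenvectors to be real and normalized;
they are then almost surely unique up to sign.

Let $x\ne y$ be sites of $\Lambda$, and put $\Lambda'=\Lambda\setminus\{x\}$. We write
$z\sim x$ if $z\in\Lambda'$ and $|z-x|=1$. Freeze the potentials in $\Lambda'$, and let
$\E_x$ denote the average over $v_x$. For almost every frozen configuration,
$H^{(\Lambda')}$ has simple spectrum and the discriminant for $H^{(\Lambda)}$ is a
nonzero polynomial in $v_x$. We work with such a configuration, and disregard the
finitely many $v_x$ at which $H^{(\Lambda)}$ has a multiple eigenvalue.

Let $(E_\alpha,\psi_\alpha)$ and $(\lambda_\beta,\varphi_\beta)$ be the eigenpairs of
$H^{(\Lambda)}$ and $H^{(\Lambda')}$, each listed in order of increasing eigenvalue. Set
$\varphi_\beta(x)=0$, and define
\begin{equation}\label{eq:bu}
b_\beta=J_0\sum_{z\sim x}\varphi_\beta(z),\qquad u_\beta=\varphi_\beta(y).
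\end{equation}
None of $\lambda_\beta,\varphi_\beta,b_\beta,u_\beta$ depends on $v_x$. By \eqref{eq:H},
$H^{(\Lambda)}\varphi_\beta=\lambda_\beta\varphi_\beta-b_\beta\delta_x$. Taking the inner
product with $\psi_\alpha$ gives
\begin{equation}\label{eq:overlap}
(\lambda_\beta-E_\alpha)\,\langle\psi_\alpha,\varphi_\beta\rangle
=b_\beta\,\psi_\alpha(x).
\end{equation}

\subsection{Resonant Energies}\label{sec:resonant}

\noindent We shall divide by $\lambda_\beta-E_\alpha$ in \eqref{eq:overlap} and sum over
$\beta$. Two classical facts control the small denominators. The first says that such a
sum is large only on a small set of energies. The second says that a small set of
energies carries little weight at $x$, on average. For $S\subset\mathbb{R}$, we write
$|S|$ for Lebesgue measure.

\begin{proposition}[Boole, Loomis]\label{prop:boole}
Let $F(E)=\sum_\beta c_\beta/(\lambda_\beta-E)$ with real $c_\beta$. For every $t>0$,
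\begin{equation}\label{eq:boole}
\big|\{E:|F(E)|>t\}\big|\le\frac4t\sum_\beta|c_\beta|.
\end{equation}
\end{proposition}

\textit{Proof.} Drop the terms with $c_\beta=0$, and suppose first that the remaining
$c_\beta$ are positive. Then $F$ is increasing away from its poles and vanishes at
infinity. So $\{F>t\}$ is a disjoint union of intervals $(r_\beta,\lambda_\beta)$, one
for each pole, with $F(r_\beta)=t$. It follows that
\[
1-\frac{F(E)}{t}=\prod_\beta\frac{E-r_\beta}{E-\lambda_\beta}.
\]
Comparing the coefficients of $1/E$ at infinity, we find
$|\{F>t\}|=\sum_\beta(\lambda_\beta-r_\beta)=\sum_\beta c_\beta/t$. By reflection,
$\{F<-t\}$ has the same measure. For general signs, apply this at level $t/2$ to the
terms with positive and with negative coefficients separately. \qed

\begin{proposition}[Spectral averaging]\label{prop:average}
If the Borel set $S\subset\mathbb{R}$ does not depend on $v_x$, then
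\begin{equation}\label{eq:average}
\E_x\sum_\alpha\psi_\alpha(x)^2\,\one_S(E_\alpha)\le\rho_0|S|.
\end{equation}
\end{proposition}

\textit{Proof.} Each $E_\alpha$ is continuous in $v_x$, and first-order perturbation
theory gives $dE_\alpha/dv_x=\psi_\alpha(x)^2\ge0$ outside a finite set. By Cauchy
interlacing, $E_\alpha$ stays in $[\lambda_{\alpha-1},\lambda_\alpha]$, where
$\lambda_0=-\infty$ and $\lambda_{|\Lambda|}=\infty$. Changing variables from $v_x$ to
$E_\alpha$ therefore yields
\[
\int\psi_\alpha(x)^2\,\one_S(E_\alpha)\,dv_x
\le\big|S\cap[\lambda_{\alpha-1},\lambda_\alpha]\big|.
\]
Sum over $\alpha$, and bound the density of $v_x$ by $\rho_0$. \qed

\subsection{The One-Step Bound}\label{sec:step}

\noindent The following inequality is the main step. The constant $\gamma$ is the one in
\eqref{eq:main}.

\begin{proposition}\label{prop:step}
For $x\ne y$ and almost every configuration of the potentials in $\Lambda'$,
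\begin{equation}\label{eq:step}
\E_x\,Q^{(\Lambda)}(x,y)\le\gamma\sum_{z\sim x}Q^{(\Lambda')}(z,y).
\end{equation}
\end{proposition}

\textit{Proof.} For $t>0$, put
\[
N(t)=\E_x\sum_\alpha\psi_\alpha(x)^2\,
\one\big\{|\psi_\alpha(y)|>2t|\psi_\alpha(x)|\big\}.
\]
Integrating term by term, we have
\begin{equation}\label{eq:layer}
\E_x\,Q^{(\Lambda)}(x,y)=(2-s)\,2^{2-s}\int_0^\infty t^{1-s}N(t)\,dt.
\end{equation}
(Terms with $\psi_\alpha(x)=0$ contribute nothing to either side.)

To bound $N(t)$, let $A=\{\beta:4\rho_0t|b_\beta|<|u_\beta|\}$, and define
\[
F(E)=\sum_{\beta\in A}\frac{b_\beta u_\beta}{\lambda_\beta-E},
\qquad
g=\sum_{\beta\notin A}u_\beta\varphi_\beta.
\]
Let $S$ consist of the points $\lambda_\beta$ and the energies at which $|F|>t$. Neither
$S$ nor $g$ depends on $v_x$. Since $y\ne x$, we can expand
$\delta_y=\sum_\beta u_\beta\varphi_\beta$. Using \eqref{eq:overlap} for the terms with
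$\beta\in A$, we obtain
\[
\psi_\alpha(y)=F(E_\alpha)\,\psi_\alpha(x)+\langle\psi_\alpha,g\rangle
\qquad\text{whenever }E_\alpha\notin S.
\]
Thus an eigenfunction with $|\psi_\alpha(y)|>2t|\psi_\alpha(x)|$ must satisfy
\[
E_\alpha\in S\qquad\text{or}\qquad
\psi_\alpha(x)^2\le t^{-2}\langle\psi_\alpha,g\rangle^2.
\]
Those of the first kind contribute at most $\rho_0|S|$ to $N(t)$, by
\eqref{eq:average}. Those of the second kind contribute at most $t^{-2}\|g\|^2$, by
Parseval's identity. Now \eqref{eq:boole} and the choice of $A$ give
\begin{equation}\label{eq:N}
N(t)\le\sum_{\beta\in A}\frac{4\rho_0|b_\beta u_\beta|}{t}
+\sum_{\beta\notin A}\frac{u_\beta^2}{t^2}
=\sum_\beta\min\bigg\{\frac{4\rho_0|b_\beta u_\beta|}{t},\frac{u_\beta^2}{t^2}\bigg\}.
\end{equation}

For $B,U>0$, splitting the integral at $t=U/B$ shows that
\[
\int_0^\infty t^{1-s}\min\bigg\{\frac{BU}{t},\frac{U^2}{t^2}\bigg\}\,dt
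=\Big(\frac1{1-s}+\frac1s\Big)B^sU^{2-s}=\frac{B^sU^{2-s}}{s(1-s)},
\]
and this is trivially true if $B$ or $U$ is zero. Insert \eqref{eq:N} into
\eqref{eq:layer}. Since $(2-s)2^{2-s}\le8$, the result is
\[
\E_x\,Q^{(\Lambda)}(x,y)\le\frac{8\,(4\rho_0)^s}{s(1-s)}
\sum_\beta|b_\beta|^s|u_\beta|^{2-s}.
\]
By \eqref{eq:bu}, $u_\beta=\varphi_\beta(y)$ and
$|b_\beta|^s\le J_0^s\sum_{z\sim x}|\varphi_\beta(z)|^s$. This proves
\eqref{eq:step}. \qed

\section{The General Step}\label{sec:general}

\noindent Proposition \ref{prop:step} holds in every finite set with the same constant,
so it can be applied again to each term on its right-hand side.

\subsection{Induction and Conclusion of Proof}\label{sec:induction}

\noindent\textit{Proof of Theorem \ref{thm:main}.} Simplicity of the spectrum was shown
in Subsection \ref{sec:remove}. We claim that for every integer $n\ge0$, every finite
$\Lambda$, and all $x,y\in\Lambda$ with $|x-y|\ge n$,
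\begin{equation}\label{eq:induction}
\E\,Q^{(\Lambda)}(x,y)\le(2D\gamma)^n.
\end{equation}
For $n=0$ this is H\"older's inequality, because
$\sum_\alpha\psi_\alpha(x)^2=\sum_\alpha\psi_\alpha(y)^2=1$. For $n\ge1$, take the
expectation of \eqref{eq:step}. There are at most $2D$ sites $z\sim x$, and each has
$|z-y|\ge n-1$. So the claim for $n-1$, applied in $\Lambda'$, gives the claim for $n$.

By the arithmetic--geometric mean inequality,
\[
\sum_\alpha\big|\psi_\alpha(x)\psi_\alpha(y)\big|
\le\tfrac12\,Q^{(\Lambda)}(x,y)+\tfrac12\,Q^{(\Lambda)}(y,x).
\]
Hence \eqref{eq:induction} with $n=|x-y|$ implies \eqref{eq:main}. Given
$\kappa\in(0,1)$, choose $s\in(\kappa,1)$. Then $2D\gamma\le J_0^\kappa$ as soon as
\[
J_0^{\,s-\kappa}\le\frac{s(1-s)}{16D\,(4\rho_0)^s},
\]
and \eqref{eq:mean} follows. Markov's inequality turns \eqref{eq:mean} into
\eqref{eq:prob}. \qed

\medskip
\textit{Remark.} For example, $s=\frac12$ gives $\kappa=\frac14$ for
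$J_0\le(128D)^{-4}\rho_0^{-2}$. The value $\kappa=1$ is not attainable. If $\Lambda$
consists of two neighboring sites $x,y$, the correlator equals
$2J_0\big((v_x-v_y)^2+4J_0^2\big)^{-1/2}$. For uniformly distributed potentials, its mean
is of order $J_0\log(1/J_0)$ as $J_0\to0$.

\subsection{Infinite Volume Limit}\label{sec:infinite}

\noindent Dynamical localization on the whole lattice follows in the standard way. Let
$H$ be the self-adjoint operator on $\ell^2(\mathbb{Z}^D)$ with matrix elements
\eqref{eq:H}. Let $\Lambda_K=[-K,K]^D\cap\mathbb{Z}^D$, and extend $H^{(\Lambda_K)}$ by
zero. The finitely supported vectors form a core for $H$, and on each of them
$H^{(\Lambda_K)}$ agrees with $H$ for large $K$. This implies strong resolvent
convergence, and hence $e^{itH^{(\Lambda_K)}}\to e^{itH}$ strongly for each $t$
\cite[Section VIII.7]{RS}. Therefore $\sup_t|e^{itH}(x,y)|$ is at most the lower limit of
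the finite-volume correlators. Fatou's lemma and \eqref{eq:main} give
\begin{equation}
\E\,\sup_{t\in\mathbb{R}}\big|e^{itH}(x,y)\big|\le(2D\gamma)^{|x-y|}.
\end{equation}

\end{document}
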